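\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\title{A refined Dynamics Theorem for minimal surfaces,\\ and minimal elements of unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

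\begin{document}
\maketitle

\begin{abstract}
The Dynamics Theorem of Meeks, P\'erez and Ros produces minimal invariant sets in the space $D(M)$ of dilation limits of a properly embedded minimal surface $M\subset\R^3$. We show that the minimal sets of infinite total curvature are of two types. In the first, every surface has bounded curvature and recurs under translations alone. In the second, the generic surface has unbounded curvature. Our main result is that the second type exists: a single $D(M)$ can contain a continuum of such sets. The examples also show that the Dynamics Theorem is false for translations, even when $M$ has bounded curvature.
\end{abstract}

\section{Introduction.}
By the Dynamics Theorem of Meeks, P\'erez and Ros~\cite{mpr}, a properly embedded minimal surface with infinite total curvature has limits under dilations, called minimal elements, which either have finite total curvature or recur under dilations. The model examples of the second kind, such as the helicoid and the surfaces of Riemann and Scherk, have bounded curvature and recur under translations. It is natural to ask whether every minimal element has bounded curvature, and whether homotheties are needed in the theory. We show that a minimal set with no surface of unbounded curvature needs no homotheties, and we then construct minimal sets which do need them.

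We first fix some notation. Let $\cM$ be the space of non-flat, properly embedded minimal surfaces in $\R^3$, with the topology of smooth convergence with multiplicity one on compact sets. For $\Sigma\in\cM$ with Gaussian curvature $K_\Sigma$, put $\kappa(\Sigma)=\sup|K_\Sigma|^{1/2}\in(0,\infty]$. A {\it dilation} is a map $x\mapsto\lambda(x-p)$ with $\lambda>0$, and $\B(p,r)$ denotes an open ball of $\R^3$.

\begin{definition}{\rm
Let $M\in\cM$.
\begin{enumerate}
\item $D(M)$ is the set of limits in $\cM$ of sequences $\lambda_n(M-p_n)$ with $|p_n|\to\infty$. The limits obtained with $\lambda_n=1$ form the subset $\cT(M)$.
\item $M$ is {\it quasi-dilation-periodic} if $M\in D(M)$, and {\it quasi-translation-periodic} if $M\in\cT(M)$. It is {\it translation-minimal} if $\cT(M)\neq\emptyset$ and $M\in\cT(\Sigma)$ for every $\Sigma\in\cT(M)$.
\item A {\it minimal set} is a non-empty set $\Delta\subset D(M)$ which contains $D(\Sigma)$ for all $\Sigma\in\Delta$, and has no proper non-empty subset with this property. Its members are {\it minimal elements}. We call $\Delta$ {\it non-trivial} if it is not a single surface of finite total curvature.
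\end{enumerate}}
\end{definition}

According to~\cite{mpr}, the surfaces in a non-trivial minimal set are quasi-dilation-periodic, and at least one of them has bounded curvature; see also the recent survey~\cite{pe}. Our first theorem sharpens this conclusion.

\begin{theorem}[Refined Dynamics Theorem]\label{thmA}
A non-trivial minimal set $\Delta$ is of exactly one of the following types.
\begin{enumerate}
\item {\bf Bounded type.} The function $\kappa$ is finite and continuous on $\Delta$, and
\[
\cT(\Sigma)=\{\Sigma'\in\Delta\mid\kappa(\Sigma')=\kappa(\Sigma)\}\quad\mbox{for all }\Sigma\in\Delta .
\]
In particular, every surface in $\Delta$ is quasi-translation-periodic and translation-minimal.
\item {\bf Unbounded type.} The surfaces of unbounded curvature form a dense $G_\delta$ in $\Delta$.
\end{enumerate}
In either case the quasi-translation-periodic surfaces form a dense $G_\delta$ in $\Delta$, unless the following holds.
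\begin{itemize}
\item[$(\ast)$] There is $C$ such that for all $r\geq2$ and all $\Sigma\in\Delta$ with $\kappa(\Sigma)\leq1$, the set $\{|K_\Sigma|\geq r^{-2}\}$ is covered by at most $C\log r$ balls of radius $r$.
\end{itemize}
\end{theorem}

Note that $(\ast)$ fails as soon as $\Delta$ contains a surface whose curvature is bounded and does not tend to zero at infinity. The strongest form of the Dynamics Theorem that one could hope for would say that only the bounded type occurs. Our main result disproves this.

\begin{theorem}[Minimal Elements of Unbounded Curvature]\label{thmB}
There is a surface $M\in\cM$, invariant under a translation, such that $D(M)$ contains a continuum of distinct minimal sets $\Delta$ with the following properties.
\begin{enumerate}
\item $\Delta$ is of unbounded type. It contains a surface of unbounded curvature which is invariant under a translation.
\item Every $\Sigma\in\Delta$ has a limit $\Sigma'\in\cT(\Sigma)$ with $\Sigma\notin\cT(\Sigma')$. Thus no surface in $\Delta$ is translation-minimal.
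\end{enumerate}
\end{theorem}

If $\Sigma$ is a surface of bounded curvature in one of these sets, then $\cT(\Sigma)$ is non-empty and has no minimal $\cT$-invariant subset. Passing to dilation limits does not help, because $D(\Sigma)=\Delta$. This contrasts with embedded surfaces of non-zero constant mean curvature and bounded curvature, for which Meeks and Tinaglia~\cite{mt} proved that minimal sets for translations always exist. We do not decide whether a minimal set satisfying $(\ast)$ exists.

Our surfaces resemble a stack of horizontal planes, in which consecutive planes are joined by a periodic row of catenoidal necks. From time to time the size and the spacing of the necks are halved or doubled. The balancing condition for such necks is due to Traizet~\cite{t1}. Periodic rows were treated by Connor and Weber~\cite{cw} and by Chen, Connor and Li~\cite{ccl}, who find balanced configurations among the zeros of special polynomials. Non-periodic infinite patterns appear in work of Mazet and Traizet~\cite{mat}, Morabito and Traizet~\cite{mot} and Chen and Traizet~\cite{ct}. The gluing theorem of~\cite{mot} allows only finitely many neck sizes in the configuration. Traizet~\cite{t2} constructed a properly embedded minimal surface of unbounded curvature by adding ever smaller isolated necks. For a minimal element the necks cannot become isolated, since the catenoid would then be a dilation limit. We therefore need a gluing theorem with one fixed small parameter and arbitrarily many scales. The new ingredients are an explicit balanced change of scale (Lemma~\ref{force}) and a non-degeneracy estimate that is independent of the period (Lemma~\ref{nondeg}). We attach the necks by matching Cauchy data, as in Mazzeo, Pacard and Pollack~\cite{mpp}, and remove a finite-dimensional obstruction by balancing, as in Kapouleas' constructions~\cite{ka}.

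\section{Preliminaries.}
We will use the following two results from~\cite{mpr}.

\begin{theorem}[Dynamics Theorem~\cite{mpr}]\label{dyn}
If $M\in\cM$ has infinite total curvature, then $D(M)$ contains a minimal set, and $D(\Sigma)\subset D(M)$ for all $\Sigma\in D(M)$. A non-trivial minimal set $\Delta$ contains a surface of bounded curvature. For each $\Sigma\in\Delta$, we have $D(\Sigma)=\Delta$, and $\Delta$ is the closure of the set of dilations of $\Sigma$.
\end{theorem}

\begin{lemma}[{\cite[Section~5]{mpr}}]\label{comp}
Suppose that $\Sigma_n\in\cM$ passes through $\vec0$, that $|K_{\Sigma_n}|(\vec0)=1$, and that the curvatures of $\Sigma_n\cap\B(\vec0,n)$ are uniformly bounded. Then a subsequence converges in $\cM$.
\end{lemma}

We also need that $\cM$ is completely metrizable. By Allard's compactness theorem~\cite{al}, the stationary integral $2$-varifolds in $\R^3$ form a Polish space. By his regularity theorem, those that are smooth with multiplicity one near $\overline{\B}(\vec0,n)$ form an open subset, and varifold convergence to a surface of $\cM$ is smooth convergence. Thus $\cM$ is a $G_\delta$ in a Polish space. We fix a complete metric ${\rm dist}$ on it. Each $D(\Sigma)$ is closed in $\cM$ by a diagonal argument, so non-trivial minimal sets are Baire spaces.

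\section{Proof of the Refined Dynamics Theorem.}
The first part of the argument is in the spirit of the Gottschalk--Hedlund theorem on bounded cocycles~\cite{gh}. The function $\kappa$ is lower semicontinuous. If each closed set $\{\kappa\leq n\}$ has empty interior in $\Delta$, then $\Delta$ is of unbounded type by Baire's theorem.

Otherwise $s=\sup_U\kappa$ is finite for some non-empty open $U\subset\Delta$. Given $\ve>0$, the set $U\cap\{\kappa>e^{-\ve}s\}$ is open and non-empty. Its images under dilations cover $\Delta$ by Theorem~\ref{dyn}, and $\log\kappa$ oscillates by at most $\ve$ on each of them. Hence $\kappa$ is finite and continuous. Given $\Sigma,\Sigma'\in\Delta$, there is a sequence $\lambda_n(\Sigma-p_n)\to\Sigma'$ with $|p_n|\to\infty$. By continuity, every such sequence has $\lambda_n\to\kappa(\Sigma)/\kappa(\Sigma')$. This gives the formula for $\cT(\Sigma)$.

We turn to the last assertion. The quasi-translation-periodic surfaces form the intersection of the open sets
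\[
G_n=\{\Sigma\in\Delta\mid{\rm dist}(\Sigma-v,\Sigma)<1/n\mbox{ for some }|v|>n\}.
\]
Suppose that this intersection is not dense. Then some $G_n$ misses a non-empty open set $U$ of diameter less than $1/n$. Choose $\ve>0$ and a non-empty open $U'$ with $\mu U'\subset U$ whenever $|\log\mu|\leq\ve$. Call $(q,s)$ an {\it occurrence} in $\Sigma$ if $s^{-1}(\Sigma-q)\in U'$. By our choices, two occurrences in the same surface satisfy
\begin{equation}\label{occ}
|\log(s/s')|\leq\ve\quad\Longrightarrow\quad|q-q'|\leq ns .
\end{equation}

Write $\rho=|K_\Sigma|^{-1/2}$, and call $x\in\Sigma$ {\it $L$-good} if $\rho(x)<\infty$ and $\rho\geq\rho(x)/2$ on $\Sigma\cap\B(x,L\rho(x))$. We claim that for some $L$, each $L$-good point $x$ of a surface in $\Delta$ has an occurrence with $|q-x|\leq L\rho(x)$ and $L^{-1}\leq s/\rho(x)\leq L$. If not, rescale counterexamples with $L\to\infty$ and apply Lemma~\ref{comp}. The limit lies in $\Delta$ and so has an occurrence. This persists along the sequence because $U'$ is open, a contradiction.

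Now let $\kappa(\Sigma)\leq1$ and $\rho(x)\leq r$. If $x$ is not $L$-good, move to a point of $\B(x,L\rho(x))$ at which $\rho<\rho(x)/2$, and repeat. As $\rho\geq1$, we reach an $L$-good point within distance $2Lr$. So $x$ is within $3Lr$ of an occurrence with $L^{-1}\leq s\leq Lr$. By~(\ref{occ}), all these occurrences lie in $O(\log r)$ balls of radius $nLr$. This gives $(\ast)$ and proves Theorem~\ref{thmA}.\hfill$\Box$

\section{Balanced configurations that change scale.}
Write $\R^3=\C\times\R$, $z=x+iy$ and $x_p=\re p$. We will first fix a large number $d$, and then a small number $t>0$. Put
\[
\gamma=\sech d,\qquad \cosh T=1/t,\qquad N=\lceil T^4\rceil,\qquad N_m=100^mN .
\]
From now on, $C$ denotes positive constants that depend only on $d$.

\begin{definition}{\rm
A function $h\colon\Z\to\{0,1,2,\dots\}$ is {\it admissible} if its jumps have size one and are at least $N$ apart, and for every $m\geq0$ it oscillates by at most $m+1$ on each interval of length $4N_m$.}
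\end{definition}

Given an admissible $h$, put $c_k=2^{-h(k)}$, and choose $y_k$ with $y_k-y_{k-1}=2d\min(c_{k-1},c_k)$. Let $\theta_k=\gamma^j$ if the nearest index $i$ with $c_i>c_k$ is at distance $j\leq N/4$ from $k$, and let $\theta_k=0$ otherwise. The $k$-th {\it row}, which has {\it weight} $c_k$, is
\[
P_k=\{x+iy_k\mid\cos(x/2c_k)=-\theta_k\}.
\]
Its points are about $2\pi c_k$ apart. They mark the necks between the $k$-th and $(k+1)$-th planes. The {\it force} on $p\in P_k$ is
\[
F_p=\sum_{q\in P_k-\{p\}}\frac{2c_k^2}{p-q}-\sum_{q\in P_{k-1}}\frac{c_kc_{k-1}}{p-q}-\sum_{q\in P_{k+1}}\frac{c_kc_{k+1}}{p-q},
\]
where the series are summed symmetrically.

\begin{lemma}\label{force}
The forces vanish, except on the pairs of consecutive rows where $\theta_k$ passes from $\gamma^{\lfloor N/4\rfloor}$ to $0$. On such a pair $|F_p|\leq C\gamma^{N/4}c_k$, and the forces on the four points in a period add up to zero.
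\end{lemma}
\begin{proof}
Among rows with equal weights and $\theta=0$, the forces vanish by symmetry. Consider one jump, and ignore for the moment the restriction $j\leq N/4$. After a dilation, and possibly the symmetry $(z,k)\mapsto(-z,-k)$, the rows with $j\leq0$ are $2ijd+2\pi\Z$ and have weight $1$. The rows with $j\geq1$ have weight $\frac12$ and are the zero sets of
\[
f_j(z)=e^{-iz\coth d}\left(\cos(z-ijd)-\gamma^j\right).
\]
The function $f_0$ has double zeros on $P_0$, which accounts for the weight of that row. Direct computation gives
\[
f_{j+1}'=\frac{-i}{\sinh d}\,f_j,\qquad\frac{f_j'}{f_j}=-i\coth d+\sum_{f_j(q)=0}\frac1{z-q}.
\]
So at $p\in P_j$ with $j\geq1$,
\[
4F_p=\frac{f_j''}{f_j'}-\frac{f_{j-1}'}{f_{j-1}}-\frac{f_{j+1}'}{f_{j+1}}=0,
\]
because the first two terms cancel and the third vanishes. At $p\in P_0$ we have $f_1'(p)=0$, and therefore $F_p=-\frac12\cot(id)-\frac i2\coth d=0$.

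Now set $\theta_j=0$ for $j>J=\lfloor N/4\rfloor$. This creates forces $O(\gamma^J)$, on $P_J$ and $P_{J+1}$ only. Their sum over a period is the force exerted by $P_{J-1}$ on $P_J$ plus the force exerted by $P_{J+2}$ on $P_{J+1}$. In the balanced configuration, the force per period exerted by $P_{j-1}$ on $P_j$ does not depend on $j$. It therefore equals its limit as $j\to\infty$, which is the force between two rows with $\theta=0$. So the two contributions cancel.
\end{proof}

A {\it period} will mean a common multiple $\Pi$ of all the numbers $4\pi c_k$. Sums and integrals of periodic quantities are always taken modulo $\Pi$. For $p\in P_k$, write $q\sim p$ if $q\in P_{k-1}\cup P_k$ and $|x_q-x_p|<30c_k$. For $\Pi$-periodic functions $\de,\eta\colon\bigcup_kP_k\to\C$, let
\[
\|\de\|^2=\sum_p\sum_{q\sim p}|\de_q-\de_p|^2,\qquad
Q_k(\de,\eta)=\sum_{\{p,q\}\subset P_{k-1}\cup P_k}e_pe_q\frac{(\de_p-\de_q)(\eta_p-\eta_q)}{(p-q)^2},
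\]
where the {\it charges on the $k$-th plane} are $e_p=c_{k-1}$ on $P_{k-1}$ and $e_p=-c_k$ on $P_k$.

\begin{lemma}\label{nondeg}
If $d$ is large, then for every $\de$ with $\|\de\|<\infty$ there is $\eta$ such that
\[
\|\eta\|\leq C\|\de\|,\qquad\sum_k\re Q_k(\de,\eta)\geq C^{-1}\|\de\|^2 .
\]
Here $C$ does not depend on $h$ or $\Pi$.
\end{lemma}
\begin{proof}
Fix $k$. The form $Q_k$ is unchanged if positions and weights are scaled together. Scale so that $\min(c_{k-1},c_k)=\frac12$, and translate by $\pi$. Label the rows $P_{k-1},P_k$ by $L,U$; they are at distance $d$. Each is either {\it fine}, with weight $\frac12$ and abscissas $\pm a+2\pi\Z$ where $0\leq\cos a\leq\gamma$, or {\it coarse}, with weight $1$ and abscissas $2\pi\Z$, in which case we put $a=0$. If one row is coarse, then the other has $\cos a=\gamma$, and we call $k$ a {\it transition}.

On each coset $x_j+2\pi\Z$ of either row, expand
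\[
\de_p=\sum_\xi\alpha_j(\xi)e^{i\xi x_p},\qquad\eta_p=\sum_\xi\alpha'_j(\xi)e^{-i\xi x_p},\qquad\xi\in\tfrac{2\pi}{\Pi}\Z\cap(-\tfrac12,\tfrac12].
\]
Then $Q_k=\frac\Pi{2\pi}\sum_\xi Q^\xi(\alpha,\alpha')$. Write $\alpha_\pm=u\pm v$ on a fine row, and $\alpha=u$, $v=0$ on a coarse row. Put $r=u_U-u_L$, and define $u',v',r'$ from $\alpha'$ in the same way. With $\ve=e^{-d}$, let
\[
|\alpha|_\xi^2=\xi^2(|u_L|^2+|u_U|^2)+|v_L|^2+|v_U|^2+\ve^2|r|^2 .
\]
For fixed $d$, the quantity $\frac\Pi{2\pi}\sum_\xi|\alpha|^2_\xi$ is comparable to $\sum_{p\in P_k}\sum_{q\sim p}|\de_q-\de_p|^2$. Call a term {\it negligible} if it is $o(1)|\alpha|_\xi|\alpha'|_\xi$, uniformly as $d\to\infty$.

\smallskip
{\it Pairs in the same row.} Summing over $x\in b+2\pi\Z$, we have
\[
\sum\frac1{x^2}=\frac1{4\sin^2(b/2)},\qquad\sum\frac{1-e^{i\xi x}}{x^2}=\frac{|\xi|}2-\frac{i\xi}2\cot\frac b2 .
\]
For $b=0$, with $x=0$ omitted, the second sum is $\frac12(|\xi|-\xi^2)$. So a coarse row contributes $\frac12(|\xi|-\xi^2)uu'$ to $Q^\xi$, and a fine row contributes
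\[
\frac{|\xi|}2uu'-\frac{\xi^2}4(uu'+vv')+\frac{vv'}{4\sin^2a}+\frac{i\xi\cot a}4(uv'-vu').
\]
The last term is negligible, and so is the error in replacing $\sin a$ by $1$.

\smallskip
{\it Pairs in different rows.} Let $\rho(\omega)=\max(\omega,0)e^{-d\omega}$, so that $-(x+id)^{-2}=\int\rho(\omega)e^{i\omega x}d\omega$. By Poisson summation, these pairs contribute
\[
c_Lc_U\sum_{j\in U,\,l\in L}\ \sum_{n\geq0}e^{in(x_j-x_l)}\left[\rho(n)(\alpha_j\alpha'_j+\alpha_l\alpha'_l)-\rho(n-\xi)\alpha_j\alpha'_l-\rho(n+\xi)\alpha_l\alpha'_j\right].
\]
The term $n=0$ is $-\rho(-\xi)u_Uu_L'-\rho(\xi)u_Lu_U'$. For $n\geq1$ the bracket equals
\begin{equation}\label{bracket}
n\ve^n(\alpha_j-\alpha_l)(\alpha'_j-\alpha'_l)+\xi\rho'(n)(\alpha_j\alpha'_l-\alpha_l\alpha'_j)+O(nd^2\ve^{n-1/2})\,\xi^2|\alpha||\alpha'| .
\end{equation}
The last term is negligible. In the middle term $|\rho'(n)|\leq nd\ve^n$, and $\xi(\alpha_j\alpha'_l-\alpha_l\alpha'_j)=O(\ve^{-1})|\alpha|_\xi|\alpha'|_\xi$. So the sum of the middle terms over $n\geq2$ is negligible. For $n=1$, the monomials containing some $v$ or $v'$ are $O(d\ve)|\alpha|_\xi|\alpha'|_\xi$. The others acquire the factor $\cos a_L\cos a_U=O(\ve)$ when summed over $j,l$. So all middle terms are negligible.

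It remains to sum the first terms of~(\ref{bracket}), and those with $n\geq3$ are negligible. We omit negligible errors. If both rows are fine, $n=1$ gives nothing and $n=2$ gives $2\ve^2rr'$. At a transition, $n=1$ gives $\ve\gamma rr'+i\ve(rv'+vr')$, where $v$ belongs to the fine row, and $n=2$ gives $-2\ve^2rr'$. Since $\gamma=2\ve+O(\ve^3)$, we obtain
\[
Q^\xi=A(u,u')+\frac{1-\xi^2}4(v_Lv_L'+v_Uv_U')+
\begin{cases}2\ve^2rr'&\mbox{if both rows are fine,}\\ i\ve(rv'+vr')&\mbox{at a transition,}\end{cases}
\]
up to a negligible error. Here $A$ collects the terms in $uu'$ from the two rows and from $n=0$. It satisfies $|A|\leq C|\alpha|_\xi|\alpha'|_\xi$, and for large $d$,
\[
\re A(u,\bar u)\geq\tfrac12\left(|\xi|(1-e^{-d|\xi|})-\xi^2\right)(|u_L|^2+|u_U|^2)\geq\tfrac14\xi^2(|u_L|^2+|u_U|^2).
\]

Take $\eta=\bar\de$, except on the fine row of each transition. There we keep $u'=\bar u$ and put $v'=\bar v-i\ve\bar r$, using the $r$ of that transition. The two forms $Q_k$ that involve this row have the same normalization. With $b=\frac12(1-\xi^2)\in[\frac38,\frac12]$, the main terms containing its $v$ or $v'$ add up to
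\[
\re\left[bvv'+i\ve(rv'+v\bar r)\right]\geq b|v|^2-b\ve|v||r|+\ve^2|r|^2\geq\tfrac18(|v|^2+\ve^2|r|^2).
\]
Now sum over $\xi$ and $k$, and fix $d$ so large that the negligible terms are absorbed.
\end{proof}

\section{Minimal surfaces with a prescribed sequence of scales.}
Let $h,\tilde h$ be admissible, and let $p\in P_k$ and $\tilde p\in\tilde P_l$ be points of their rows. We call $p$ an {\it $m$-copy} of $\tilde p$ if
\[
h(k+i)-h(k)=\tilde h(l+i)-\tilde h(l)\ \mbox{ for }|i|\leq2N_m,\qquad x_p/c_k\equiv x_{\tilde p}/\tilde c_l\pmod{2^{m+3}\pi}.
\]
This section is devoted to the proof of the next result.

\begin{proposition}\label{glue}
Fix $t>0$ small enough. To each admissible $h$ one can associate a surface $\Sigma_h\in\cM$, invariant under translation by $(4\pi,0,0)$, with the following properties.
\begin{enumerate}
\item $\Sigma_h$ is a union of sheets, indexed by $k\in\Z$, and of annular necks, one for each $p\in P_k$, joining sheets $k$ and $k+1$. Sheet $k$ is a graph of slope at most $Ct$ in a slab $|x_3-b_k|\leq Ctc_k$, where $b_{k+1}-b_k=2tTc_k+O(tc_k)$.
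\item The points with horizontal normal form one closed curve in each neck, called its waist. Near the waist, the neck of $p\in P_k$ is a small $C^2$ perturbation of a vertical catenoid of waist radius $tc_k$, centered at a point $o_p$ of height $b_k+tTc_k+O(tc_k)$. The length of the waist is within $1\%$ of $2\pi tc_k$.
\item For each $X\in\Sigma_h$ there are $k$ and $p\in P_k$ with $|K|^{1/2}(X)\,(c_k+|X-o_p|)\leq C/t$.
\item The surfaces $\Sigma_{h,p}=c_k^{-1}(\Sigma_h-o_p)$, for all $h$, $k$ and $p\in P_k$, lie in a compact subset of $\cM$.
\item There are $\ve_m\to0$ such that ${\rm dist}(\Sigma_{h,p},\Sigma_{\tilde h,\tilde p})\leq\ve_m$ whenever $p$ is an $m$-copy of $\tilde p$.
\end{enumerate}
\end{proposition}

We begin with the necks. Fix a H\"older exponent $\alpha\in(0,1)$. For a function $\psi$ on the unit circle, $\bar\psi$ denotes its mean, and $|\partial_\theta|\psi$ is the radial derivative of its harmonic extension to the disk. Put $\tau=1/(2T-2)$.

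\begin{lemma}\label{neck}
Fix $C_0$ and let $t$ be small. Suppose that $\psi=(\psi_+,\psi_-)$ satisfies $\|\psi_\pm-\bar\psi_\pm\|_{C^{2,\alpha}}\leq C_0$, and that $j=\bar\psi_+-\bar\psi_--2T$ satisfies $|j|\leq2t^{1/2}$. Then there is an embedded annulus $A(\psi)\subset\{|z|\leq1\}$ with the following properties.
\begin{enumerate}
\item Near $|z|=1$ it consists of two graphs $x_3=tw_\pm$, with $w_\pm=\psi_\pm$ on the circle. There,
\[
\Lambda_\pm:=\frac{\partial_rw_\pm}{\sqrt{1+t^2|\nabla w_\pm|^2}}=\pm(1+\tau j)+|\partial_\theta|\psi_\pm+R_\pm(\psi).
\]
\item The map $R\colon C^{2,\alpha}\to C^{1,\alpha}$ is bounded by $t^{3/4}$ and has Lipschitz constant at most $t^{1/4}$. It is unchanged if a common constant is added to $\psi_\pm$, and $\int(R_++R_-)\,d\theta=0$.
\item If the total horizontal flux of $A(\psi)$ across its boundary is zero, then $A(\psi)$ is minimal.
\end{enumerate}
\end{lemma}
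\begin{proof}
By a vertical translation we may assume that $\bar\psi_++\bar\psi_-=0$. Consider the catenoid $X=(e^{i\theta}\cosh s,s)$, $|s|\leq T$, with normal ${\bf n}=(-e^{i\theta}\sech s,\tanh s)$. Fix a rotationally symmetric field $\Xi$ with $\langle\Xi,{\bf n}\rangle=1$ and $\Xi=(0,\coth s)$ for $|s|\geq1$. Fix also a smooth $\beta\geq0$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$.

We seek $t^{-1}A(\psi)$ in the form $X+u\Xi$, with mean curvature $H=\beta(|z|)\langle\mu,z\rangle$ at the point $(z,x_3)$. Here $H$ is the sum of the principal curvatures, and $\mu\in\R^2$ is unknown. We impose
\[
u(\pm T,\cdot)=(\pm\psi_\pm-T)\tanh T,\qquad\int u(0,\theta)e^{i\theta}d\theta=0 .
\]
The equation takes the form
\begin{equation}\label{neckeq}
(\partial_s^2+\partial_\theta^2+2\sech^2s)u-b(s)\langle\mu,e^{i\theta}\rangle=\sech^2s\cdot E(u,\mu),
\end{equation}
where $b=\beta(\cosh s)\cosh^3s$. The term $E$ is a smooth function of $(u,\nabla u,\nabla^2u,\mu)$ that vanishes to second order at zero. Its derivatives are bounded uniformly in $s$ when these variables are bounded, and are small for $|s|\leq2$. Indeed, for $|s|\geq1$ the surface is the graph of $U=s+u\coth s$ over $r=\cosh s$, and in the coordinates $(\log r,\theta)$ one has $r^2H=\pm{\rm div}\big((1+r^{-2}|\nabla U|^2)^{-1/2}\nabla U\big)$.

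We solve the linear problem with right-hand side $f$ by Fourier series in $\theta$.
\begin{itemize}
\item On the modes $|n|\geq2$, the function $\nu(s)=\|u(s,\cdot)\|_{L^2}$ satisfies $\nu''\geq2\nu-\|f(s,\cdot)\|_{L^2}$. The functions $1$ and $t\cosh s$ serve as barriers.
\item For $|n|=1$ the homogeneous solutions are $\sech s$ and $\sinh s+s\sech s$. So the Dirichlet problems on $[0,T]$ and $[-T,0]$ have Green functions $O(e^{-|s-s'|})$. We choose $\mu$ to make $\partial_su$ continuous at $0$. The coefficient of $\mu$ in this condition tends to $\int b\sech s>0$, and the boundary data enter with a factor $O(t)$.
\item For $n=0$ the homogeneous solutions are $\tanh s$ and $s\tanh s-1$. The Dirichlet problem has an inverse bounded by a power of $T$.
\end{itemize}
By Schauder estimates, the linear problem has an inverse of norm at most $T^C$ in unweighted H\"older spaces. Its solution $(u_0,\mu_0)$ for $f=0$ has $\mu_0=O(t)$, and the local $C^{2,\alpha}$ norms of $u_0$ are $O(t^{1/2}+t\cosh s)$. On the ball of radius $t^{1/2}$ about $(u_0,\mu_0)$, the right side of~(\ref{neckeq}) is therefore $O(t)$, with Lipschitz constant $O(t^{1/2})$. The contraction principle gives a solution with $\|u-u_0\|\leq T^Ct$, and the map $\psi\mapsto u-u_0$ has Lipschitz constant at most $T^Ct^{1/2}$. The annulus is embedded, since $u$ is bounded and is small for $|s|\leq T/2$.

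The non-constant Fourier part of $u_0$ is $O(t\cosh s)$, so its Laplacian is $O(t)$. It thus differs by $O(t)$ from the harmonic function with the same boundary values. The constant Fourier part is a multiple of $s\tanh s-1$, with derivative $\pm(\tau+O(t))j$ at $\pm T$. These errors are linear in the boundary data. As $\Lambda_\pm=\pm1+\partial_su(\pm T,\cdot)+O(t^2)$, the bounds on $R$ follow.

The total flux of $X+u\Xi$ across its boundary is $\int H{\bf n}\,dA$, where ${\bf n}$ now denotes its own normal. The vertical component is, up to sign, the integral of $\beta(|z|)\langle\mu,z\rangle\,dx\wedge dy$. This form has integral zero over $\C$, so it has a primitive supported in $|z|\leq4$. By Stokes' theorem, $\int(\Lambda_++\Lambda_-)\,d\theta=0$. Finally, the surface is $C^1$-close to the catenoid on the support of $H$, so $\int H\langle{\bf n},\mu\rangle\,dA\leq-C^{-1}|\mu|^2$. This proves item~3.
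\end{proof}

\noindent{\bf The equations.}
For $p\in P_k$, let $\D_p$ be the disk of center $p$ and radius $c_k$. Let $\Omega_k$ be the complement in $\C$ of the disks of $P_{k-1}\cup P_k$. Let $\phi_k$ be a periodic harmonic function on $\C-(P_{k-1}\cup P_k)$ with singularities $e_p\log|z-p|$, bounded as $|y|\to\infty$. It exists because the total charge in a period is zero, and $\nabla\phi_k$ decays exponentially in $|y-y_k|/c_k$.

The maps $x\mapsto-x$ and $x\mapsto x+4\pi c_k$ preserve $P_{k-1},P_k,P_{k+1}$ and generate a group that is transitive on $P_k$. So we can choose the additive constants in such a way that $\phi_{k+1}-\phi_k$ has mean $2Tc_k$ on $\partial\D_p$ for every $k$ and every $p\in P_k$.

On the $k$-th plane, take a partition of unity $\{\chi_p\}$ indexed by $P_{k-1}\cup P_k$. We require that $\chi_p=1$ near $\overline{\D}_p$, that $\chi_p$ is supported in $|x-x_p|<15c_k$, and that its derivatives satisfy uniform scale-invariant bounds. Products of a function of $x$ and a function of $y$ will do. This and the later choices are made by a fixed rule that depends only on the two rows and commutes with dilations.

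The unknown is a periodic pair $V=(v,\de)$, where $v_k\colon\Omega_k\to\R$ and $\de_p\in\C$. Put $w_k=\phi_k+v_k$ and $\Phi_k=\sum\chi_p\de_p$. Sheet $k$ is the surface
\[
\{(z+\Phi_k(z),\,tw_k(z))\mid z\in\Omega_k\}.
\]
The neck of $p\in P_k$ is $c_kA(\psi)+(p+\de_p,0)$, where $\psi_+$ and $\psi_-$ are the restrictions of $w_{k+1}/c_k$ and $w_k/c_k$ to $\partial\D_p$. Its parameter $j$ equals $J_p/c_k$, where $J_p=J_p(V)$ is the mean of $v_{k+1}-v_k$ on $\partial\D_p$. Adding one constant to all $v_k$, or to all $\de_p$, translates the surface, and we work modulo these constants.

For a $2\times2$ matrix $P$ and a vector $\zeta$, let
\[
W_t(P,\zeta)=t^{-2}\det(I+P)\left(\sqrt{1+t^2|(I+P)^{-\top}\zeta|^2}-1\right).
\]
This function is smooth in $(t^2,P,\zeta)$ for small $P$, and vanishes to second order at $\zeta=0$. The area of sheet $k$ exceeds the area of its projection by $t^2\int W_t(D\Phi_k,\nabla w_k)$. We will solve
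\begin{equation}\label{main}
\sum_k\int_{\Omega_k}DW_t(D\Phi_k,\nabla w_k)(D\Phi_k',\nabla v_k')+\sum_k\sum_{p\in P_k}\int_{\partial\D_p}(\Lambda_+v'_{k+1}+\Lambda_-v'_k)\,ds=0
\end{equation}
for all periodic $V'=(v',\de')$ that vanish for all but finitely many $k$.

A small solution of~(\ref{main}) gives a smooth minimal surface. Varying $v'$ shows that the sheets are minimal and that they meet the necks in a $C^1$ manner. Next vary one $\de'_p$ and apply the first variation formula on the two adjacent sheets. The boundary terms at $|y|=Y$ are $O(|\nabla w|^2)$ and tend to zero as $Y\to\infty$. So the horizontal fluxes across the two boundary curves of the neck cancel, and the neck is minimal by Lemma~\ref{neck}. Elliptic regularity gives smoothness across these curves.

\medskip
\noindent{\bf The linear part.}
Extend functions on $\Omega_k$ harmonically to the disks, and define
\[
E_k(w,\de)=\int_{\Omega_k}W_0(D\Phi_k,\nabla w)+\sum_{p\in P_{k-1}\cup P_k}\Big(\frac12\int_{\D_p}|\nabla w|^2+2\pi e_p\bar w_p\Big),
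\]
where $\bar w_p$ is the mean of $w$ on $\partial\D_p$. In the coordinate $z+\Phi_k(z)$, the integrals add up to the Dirichlet energy on the cylinder. So the minimizer in $w$ is the potential of the charges $e_p$, spread uniformly on the displaced circles. It is $\phi_k$ when $\de=0$, and
\begin{equation}\label{min}
\min_wE_k(w,\de)=2\pi\sum_{\{p,q\}}e_pe_q\log\Big|\sin\frac{\pi(p+\de_p-q-\de_q)}\Pi\Big|+\mbox{constant},
\end{equation}
where $p,q$ are distinct modulo $\Pi$. At $\de=0$, the differentials of~(\ref{min}) add up over $k$ to $2\pi\re\sum F_p\de'_p$, and the Hessian of~(\ref{min}) is $-2\pi\re Q_k$. Let
\[
\cL(V,V')=\sum_kD^2E_k(\phi_k,0)(V,V')+2\pi\tau\sum_pJ_p(V)J_p(V').
\]
This is a bounded symmetric form on the Hilbert space with norm
\[
\|V\|_0^2=\sum_k\int_{\C/\Pi\Z}|\nabla v_k|^2+\sum_pJ_p^2+\|\de\|^2 .
\]

\begin{lemma}\label{inv}
For small $t$, the form $\cL$ is an isomorphism from this space onto its dual. Its inverse has norm at most $CT$, for all $h$ and $\Pi$.
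\end{lemma}
\begin{proof}
Let $v^\de_k$ minimize the quadratic form $D^2E_k$ for given $\de$. It solves $\Delta v_k^\de={\rm div}\,G$ on the cylinder, where $G$ vanishes on the disks and $|G|\leq C|D\Phi_k||\nabla\phi_k|$. At frequency $\xi\neq0$ in $x$, the Green function is $-e^{-|\xi||y-y'|}/2|\xi|$. With a suitable additive constant, we get
\[
\|v_k^\de(\cdot,y)\|_{L^2}\leq\int\|G(\cdot,y')\|_{L^2}\,dy'\quad\mbox{for all }y .
\]
By the decay of $\nabla\phi_k$ and the mean value property, the sum of the squares of the means of $v_k^\de$ on the circles is at most $C\sum_{p\in P_k}\sum_{q\sim p}|\de_q-\de_p|^2$. Hence $\|(v^\de,\de)\|_0\leq C\|\de\|$.

Given $V=(v^\de+f,\de)$, take $\eta$ from Lemma~\ref{nondeg} and let $V'=(f-v^\eta,-\eta)$. Then $\|V'\|_0\leq C\|V\|_0$, and
\begin{align*}
\cL(V,V')&=\sum_k\int|\nabla f_k|^2+2\pi\sum_k\re Q_k(\de,\eta)+2\pi\tau\sum_pJ_p(V)J_p(V')\\
&\geq\sum_k\int|\nabla f_k|^2+(C^{-1}-C\tau)\|\de\|^2+\pi\tau\sum_pJ_p(f)^2\ \geq\ C^{-1}\tau\|V\|_0^2 .
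\end{align*}
Since $\cL$ is symmetric, the lemma follows.
\end{proof}

\noindent{\bf The remainder.}
For $p\in P_k$, let $S_p=\Omega_k\cap\{|x-x_p|<30c_k\}$. H\"older norms are computed after dividing lengths by $c_k$. For a field $G$ on $S_p$, let $[G]_p$ be the $\ell^2$-sum over $n\in\Z$ of its $C^{1,\alpha}$ norms on $S_p\cap\{|y-y_k-nc_k|<5c_k\}$. Put
\[
|V|_p=[\nabla v_k]_p+\|\nabla v_{k+1}\|_{C^{1,\alpha}(\partial\D_p)}+c_k^{-1}\Big(|J_p|+\sum_{q\sim p}|\de_q-\de_p|\Big),\qquad
\|V\|_I^2=\sum_{k\in I}\sum_{p\in P_k}c_k^2|V|_p^2
\]
for $I\subset\Z$. A {\it local functional} at $p$ is an expression
\[
\cG_p[V']=\int_{S_p}\langle G,\nabla v_k'\rangle+\int_{\partial\D_p}(g_+v'_{k+1}+g_-v_k')\,ds+c_k\sum_{q\sim p}\langle g_q,\de_q'-\de_p'\rangle,
\]
where $G$ is supported in $|x-x_p|\leq15c_k$ and $\int(g_++g_-)=0$. Its size is $|\cG_p|=[G]_p+\sum_\pm\|g_\pm\|_{C^{1,\alpha}}+\sum|g_q|$. For a family of local functionals we define $\|\cG\|_I$ as for $V$. Then $|\sum_p\cG_p[V']|\leq C\|\cG\|_\Z\|V'\|_0$.

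In the equation $\cL(V,\cdot)+\sum\cG_p=0$, each $v_k$ solves a transmission problem for the Laplacian across the circles. By local Schauder estimates, $\|V\|_{\{k\}}$ is controlled by the parts of $\|V\|_0$ and $\|\cG\|_\Z$ with indices $k-1,k,k+1$. So Lemma~\ref{inv} gives a unique solution, and
\begin{equation}\label{lin}
\|V\|_\Z\leq CT\|\cG\|_\Z .
\end{equation}

We can write~(\ref{main}) as
\begin{equation}\label{main2}
\cL(V,V')+\sum_p\cR_p(V)[V']=0,
\end{equation}
where the local functionals $\cR_p(V)$ collect three contributions.
\begin{itemize}
\item The difference between $DW_t(D\Phi_k,\nabla w_k)$ and the first order Taylor polynomial of $DW_0$ at $(0,\nabla\phi_k)$. We split it by a partition of unity in $x$ indexed by $P_k$. Note that $D\Phi_k'=\sum_q(\de_q'-\de_p')\otimes\nabla\chi_q$, and that its coefficient is integrable on $S_p$, being at least quadratic in $(\nabla\phi_k,\nabla v_k)$.
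\item The terms $R_\pm$ of Lemma~\ref{neck}.
\item The term $2\pi\re\sum F_p\de_p'$. By Lemma~\ref{force}, it is a sum of local functionals of size at most $C\gamma^{N/4}\leq t$.
\end{itemize}
Consequently, if $|V|_p,|\tilde V|_p\leq2t^{1/2}$, then
\begin{equation}\label{rem}
|\cR_p(V)|\leq Ct^{3/4},\qquad|\cR_p(V)-\cR_p(\tilde V)|\leq Ct^{1/4}|V-\tilde V|_p .
\end{equation}
Multiply $\cR_p(V)$ by a cutoff function of $t^{-1/2}|V|_p$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then~(\ref{rem}) holds for all $V$ and $\tilde V$. We need a solution of the modified equation with $|V|_p\leq t^{1/2}$ for all $p$.

\medskip
\noindent{\bf Solving the equation.}
The errors are small at each neck, but they are not square summable, and a row may have arbitrarily many necks in a period. We therefore solve on growing windows of rows, using on each window a period adapted to it.

Fix $k_0$, and rescale so that $c_{k_0}=1$. Write $I(L)=[k_0-L,k_0+L]$. Let $h^m$ equal $h$ on $I(2N_m)$ and have no jumps outside this interval. It is admissible, and its rows agree with those of $h$ on $I(\frac32N_m)$. Its weights lie between $2^{-m-1}$ and $2^{m+1}$, so $\Pi_m=2^{m+3}\pi$ is a period.

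Consider~(\ref{main2}) for $h^m$ and $\Pi_m$, keeping only the terms $\cR_p$ from rows in $I(N_m)$, and allowing all $V'$ with $\|V'\|_0<\infty$. By~(\ref{lin}), (\ref{rem}) and the contraction principle, it has a unique solution $V^m$ of finite norm, and
\begin{equation}\label{crude}
\|V^m\|_\Z^2\leq CT^2t^{3/2}\,4^mN_m .
\end{equation}
By averaging test functions, $V^m$ also solves the equation for each multiple of $\Pi_m$.

\begin{lemma}\label{decay}
$|V^{m+1}-V^m|_p\leq4^{-m}t$ for all $p\in P_k$ with $k\in I(N_m/2)$.
\end{lemma}
\begin{proof}
Use the period $\Pi_{m+1}$, for which each row has at most $n=C4^m$ points. Let $U=V^{m+1}-V^m$. Take $I=I(L)$ with $L\leq N_m-4$, and let $\partial$ be the set of indices within distance $3$ of the endpoints of $I$.

For any $V$, define $V_I$ to equal $V$ for $k\in I$ and to be constant on each side of $I$. The constants are the values of $\de_p$ and of the mean of $v$ on $\partial\D_p$, at one point $p$ of the end row. By the discrete Poincar\'e inequality along that row, this operation increases the part of $\|V\|_0$ near the endpoints by at most a factor $Cn$.

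We can test the equations of both $V^m$ and $V^{m+1}$ against $V_I'$. Subtracting them and using~(\ref{rem}) gives
\[
|\cL(U,V_I')|\leq Ct^{1/4}\left(\|U\|_I+n\|U\|_\partial\right)\|V'\|_0 .
\]
The expressions $\cL(U_I,V')$ and $\cL(U,V_I')$ differ only in terms near the endpoints, so their difference is at most $Cn\|U\|_\partial\|V'\|_0$. Apply Lemma~\ref{inv} to $U_I$, and then the Schauder estimates. We get $\|U\|_I\leq CT(t^{1/4}\|U\|_I+n\|U\|_\partial)$, and the first term can be absorbed.

Thus $e(L)=\|U\|^2_{I(L)}$ satisfies the hole-filling inequality
\[
e(L-4)\leq CT^216^m\,\big(e(L+4)-e(L-4)\big).
\]
Iterating it, and recalling that $N\geq T^4$ and $t\geq e^{-T}$, we find for small $t$ that
\[
e(N_m/2)\leq\exp\Big(-\frac{N_m}{CT^216^m}\Big)e(N_m)\leq t^{6^m}e(N_m).
\]
By~(\ref{crude}) and $c_k\geq2^{-m-1}$, it follows that $|U|_p^2\leq CT^61600^mt^{3/2+6^m}\leq16^{-m}t^2$.
\end{proof}

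\noindent{\it Proof of Proposition~\ref{glue}.}
By Lemma~\ref{decay}, the $V^m$ converge on every row to some $V$, and
\begin{equation}\label{local}
|V-V^m|_p\leq2\cdot4^{-m}t\qquad\mbox{on the rows in }I(N_m/2).
\end{equation}
The limit does not depend on $k_0$. Indeed, for large $m$ the solutions built at two different indices satisfy the same equation on $I(\frac34N_m)$, and the proof of Lemma~\ref{decay} shows that their difference tends to zero on each row. Taking $m=0$ in~(\ref{crude}) and~(\ref{local}), for every $k_0$, we get $|V|_p\leq t^{2/3}$ for all $p$. So the cutoff is inactive.

Return to the original units, in which all weights are at most $1$. By uniqueness each $V^m$ is $4\pi$-periodic. Hence $V$ is a $4\pi$-periodic solution of~(\ref{main}). It defines a connected, smooth minimal surface $\Sigma_h$.

As $|D\Phi_k|\leq Ct^{2/3}$, each sheet is a graph of slope at most $Ct$. Take $k_0=k$. The difference $V^{m+1}-V^m$ has period $2^{m+4}\pi c_k$. So on a band $|y-y_k|\leq Cc_k$ containing the holes, $v_k$ oscillates by at most
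\[
Cc_k\Big(t^{2/3}+\sum_m2^m4^{-m}t\Big)\leq c_k .
\]
Thus $w_k$ oscillates there by at most $Cc_k$. Outside the band, the sheet is a periodic minimal graph whose gradient tends to zero as $|y|\to\infty$. Comparison with planes of arbitrarily small slope shows that it stays in the same slab. The mean of $w_{k+1}-w_k$ on $\partial\D_p$ is $2Tc_k+J_p$, and item~1 follows.

Since $T$ is large, these slabs are disjoint. A neck of $P_k$ lies over its own hole, at heights between $b_k-Ctc_k$ and $b_{k+1}+Ctc_k$. The holes of equal or adjacent rows are disjoint. Therefore $\Sigma_h$ is embedded. Admissibility gives $|b_{k\pm N_m}-b_k|\geq tT\,2^{-m-1}N_mc_k$, which tends to infinity with $m$. So $\Sigma_h$ is proper. Moreover, a fixed ball meets a bounded number of sheets and necks of $\Sigma_{h,p}$, uniformly in $h$ and $p$. These pieces obey uniform $C^{2,\alpha}$ bounds and the separation just described, which gives item~4.

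Item~2 follows from the proof of Lemma~\ref{neck}. Item~3 follows from the $C^{2,\alpha}$ bounds on the necks and near the rows, and from interior estimates for minimal graphs elsewhere. Finally, if $p$ is an $m$-copy of $\tilde p$, then a dilation taking $p$ to $\tilde p$ identifies the two problems that define $V^m$. By~(\ref{local}), the two solutions then differ by $O(4^{-m})$ on the nearest $N_m$ rows. Along any sequence of such pairs with $m\to\infty$, the surfaces $\Sigma_{h,p}$ and $\Sigma_{\tilde h,\tilde p}$ therefore have the same subsequential limits. Together with item~4, this proves item~5.\hfill$\Box$

\section{Minimal elements of unbounded curvature.}
We now prove Theorem~\ref{thmB}. Given a sequence $a=(a_n)_{n\geq0}$ with $a_n\in\{4N,8N\}$, define finite words by
\[
B_0=0,\qquad B_{n+1}=(B_n)^{a_n}\,(B_n+1)^{a_n}\,(B_n)^{a_n}.
\]
Here powers denote repetition, and $B_n+j$ is obtained by adding the {\it offset} $j$ to each entry. The word $B_n$ takes the values $0,\dots,n$, and it begins and ends with $B_{n-1}$. Let $h_a\colon\Z\to\Z$ be the sequence that reads $B_nB_n$ on $[-|B_n|,|B_n|)$ for every $n$.

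For each $n$, the sequence $h_a$ is a concatenation of blocks $B_n+j$. Consecutive offsets differ by at most one, and equal offsets come in runs of at least $a_n$ blocks. Since $a_n|B_n|\geq4N_n$, an interval of length $4N_n$ meets at most two runs. So $h_a$ is admissible. Fix $p_a\in P_0$, and let
\[
\Sigma_a=\Sigma_{h_a,p_a},\qquad\Delta_a=D(\Sigma_a).
\]
The surface $\Sigma_a$ is invariant under a translation, so $\Sigma_a\in\Delta_a$. Its curvature is unbounded because $h_a$ is unbounded. The items quoted below are those of Proposition~\ref{glue}.

\begin{lemma}\label{limits}
Up to a dilation, every $\Sigma\in\Delta_a$ is a limit of surfaces $\Sigma_{h_a,p_i}$ with $p_i\in P_{k_i}$.
\end{lemma}
\begin{proof}
Write $\Sigma=\lim\lambda_i(\Sigma_{h_a}-X_i)$. Apply item~3 to points that converge, after these dilations, to a point of $\Sigma$ with non-zero curvature. We obtain $p_i\in P_{k_i}$ such that $\lambda_ic_{k_i}$ and $\lambda_i(o_{p_i}-X_i)$ are bounded. The dilated surfaces have locally bounded curvature, so $\lambda_ic_{k_i}$ is bounded away from zero by item~2. Now pass to a subsequence.
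\end{proof}

\begin{lemma}
$\Delta_a$ is a minimal set.
\end{lemma}
\begin{proof}
By Theorem~\ref{dyn}, it is enough to show that $\Sigma_a\in D(\Sigma)$ for each $\Sigma=\lim\Sigma_{h_a,p_i}$. Fix $m$, and take $n$ with $|B_n|>2N_m$. Each block $B_{n+1}+j$ contains the word $(B_n+j)(B_n+j)$. So within a bounded number of rows from $k_i$ there is a row containing an arithmetic progression of $m$-copies of $p_a$. We can thus choose an $m$-copy $q_i$ whose weight is comparable to $c_{k_i}$ and which satisfies
\[
m\leq|o_{q_i}-o_{p_i}|/c_{k_i}\leq L_m ,
\]
with bounds independent of $i$. By item~5, ${\rm dist}(\Sigma_{h_a,q_i},\Sigma_a)\leq\ve_m$. Letting $i\to\infty$ along a subsequence, we obtain $\mu_m>0$ and $Y_m\in\R^3$ with $|Y_m|\geq m$ and ${\rm dist}(\mu_m(\Sigma-Y_m),\Sigma_a)\leq\ve_m$. Now let $m\to\infty$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thmB}.}
The minimal set $\Delta_a$ contains $\Sigma_a$, so it is of unbounded type by Theorem~\ref{thmA}. This is the first property in the statement.

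Let $\Sigma=\lim\Sigma_{h_a,p_i}$ be as in Lemma~\ref{limits}. After passing to a subsequence, $h_a(k_i+\cdot)-h_a(k_i)$ converges to a sequence $h'$, and its decompositions into blocks converge too. Items~1 and~2 pass to the limit. So the waists of $\Sigma$ come in rows, and those of the $k$-th row have length within $1\%$ of $2\pi t\,2^{-h'(k)}$. For each $n$, the offsets of the blocks $B_n+j$ in $h'$ form an interval of $\Z$. We distinguish two cases.
\begin{itemize}
\item Suppose that $h'$ is unbounded above, and let $j-1$ be one of its values. Then $B_n+j$ occurs in $h'$ for every $n$. Let $l_n$ be the first index of the second copy of $B_{n-1}+j$ in this block. Then $h'(l_n)=j$, and $h'\geq j$ on larger and larger intervals centered at $l_n$.
\item Suppose that $\max h'=j+1$. Then $h'$ is unbounded below, and $B_n+(j-n)$ occurs in $h'$ for every $n$. Let $l_n$ be an index where this block attains its maximum; it lies in the middle third. Then $h'(l_n)=j$, and $h'\leq j$ on larger and larger intervals centered at $l_n$.
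\end{itemize}
Translate $\Sigma$ so that a neck of row $l_n$ is centered at the origin. By item~4, a subsequence converges to some $\Sigma'\in\cM$. The surface $\Sigma$ has waists of the size corresponding to $j-1$ in the first case, and to $j+1$ in the second. Neither $\Sigma'$ nor any limit of translates of $\Sigma'$ has waists of that size. So $\Sigma\notin\cT(\Sigma')$. For the same reason $\Sigma'$ is not a translate of $\Sigma$, so our translations diverge and $\Sigma'\in\cT(\Sigma)$. This is the second property.

Next we show that the sets $\Delta_a$ are distinct. By items~1 and~2, two waists of $\Sigma$ lie in the same row exactly when their heights differ by less than $\sqrt T$ times the smaller of their lengths. So $\Sigma$, even up to dilation, determines the increments of $h'$ up to a shift. In particular it determines the frequency of the jumps of $h'$, which is
\[
\sum_{n\geq1}\frac2{|B_n|}=\frac2{3a_0}\Big(1+\frac1{3a_1}\Big(1+\frac1{3a_2}(1+\cdots)\Big)\Big).
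\]
Each parenthesis lies between $1$ and $2$, so this number determines $a_0,a_1,\dots$ in turn.

Finally, as $a$ varies there are only finitely many words $B_n$ for each $n$. Let $h$ vanish for $k<0$ and list all these words, for all $n$, on $k\geq0$, with at least $4N_n$ zeros on both sides of each word $B_n$. An interval of length $4N_m$ that meets a listed word with $n>m$ meets no other listed word. So $h$ is admissible. Its rows contain $m$-copies of $p_a$ arbitrarily far from the origin, for every $m$ and $a$. By item~5, the surface $M=\Sigma_h$ has $\Sigma_a\in D(M)$, and hence $\Delta_a\subset D(M)$, for all $a$.\hfill$\Box$

\begin{remark}{\rm
For $p\in P_k$, the point $p+2^{m+3}\pi c_k$ is an $m$-copy of $p$. By item~5 and Lemma~\ref{limits}, every surface in $\Delta_a$ is therefore quasi-translation-periodic, although none is translation-minimal. We do not know whether every non-trivial minimal set contains a quasi-translation-periodic surface. By Theorem~\ref{thmA}, a counterexample would have to be of unbounded type and satisfy $(\ast)$.}
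\end{remark}

\end{document}
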